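\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact inference of a Lagrangian dynamics of population distribution from a minimal number of samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The redistribution of people in a city can be described by a damped quadratic Lagrangian on a network. Benam and Ramezanpour fitted such a model approximately to single trajectories and drew physical conclusions from the fitted parameters. Here we determine how much data is needed for these parameters to be unique. We first show that almost every single trajectory is reproduced exactly by many passive models, among which the ratio of inertia to dissipation at a given site takes every positive value. We then prove that, on a network of maximum degree $\Delta$, $\Delta+3$ generic samples determine the inertia, dissipation and interaction matrices up to a common factor, and that $\Delta+2$ suffice if the inertia is known. The samples can be different trajectories or consecutive steps of one trajectory. Both numbers are optimal on every regular network and on the square lattice, where they equal seven and six. Site-by-site recovery needs $2\Delta+2$. On arbitrary networks we locate the two thresholds within factors of $3$ and $3/2$. For known inertia and suitable data, an iteration with linear cost works at the threshold with an error bound independent of system size.
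\end{abstract}

\maketitle

\section{Introduction}\label{S0}

The movement of people shapes the economy of a city, the load on its infrastructure, and its response to emergencies. Models of these movements range from individual trajectories to aggregate flows and mobility fields \cite{Barbosa,Simini,Mazzoli}. A mechanical description is attractive because inertia, friction and restoring forces have a direct meaning. This meaning can be attributed to a city, however, only if the observations determine the parameters.

Lagrangians can be learned from data with neural networks \cite{Cranmer}, and related methods now learn the mechanics of whole populations from snapshots \cite{Guan,Sergeev}. Benam and Ramezanpour \cite{BR} proposed a damped quadratic Lagrangian for the logarithms of local populations. They fitted its time-dependent couplings to single trajectories by gradient descent and reached errors below $10^{-2}$. From the fits they concluded that inertia and dissipation are comparable, and they computed dynamical susceptibilities. Their method comes with no guarantee of convergence or uniqueness.

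The closest rigorous results concern the recovery of one sparse matrix from its products with vectors. The matrix can be found row by row \cite{CPR,Amsel}, or by substituting entries that are already known \cite{PT,CM}. Musco and Ramesh \cite{MR} showed that the number of products needed is the degeneracy of the sparsity pattern, within a factor of two. For a symmetric matrix the exact number is a question of graph rigidity \cite{GS,BS}, a connection recently used for electric grids \cite{Rin}. There are also zero-one laws, by which one successful input implies success for almost all inputs \cite{Boulle}; they leave open whether such an input exists. For the two coupling matrices of Ref.~\cite{BR} on a regular network of degree $\Delta$, both row-by-row recovery and substitution need $2\Delta+2$ samples.

In this study we show that about half as many samples are enough, and we find the exact number. The two ends of a link can each measure one combination of its damping and its stiffness, and symmetry then gives both. As a result, $\Delta+2$ samples determine the two matrices, and one more determines the inertia of every site. We also replace the approximate fit of a single trajectory by an exact one, and show that such a fit cannot establish the relative size of inertia and dissipation. All results are analytical.

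Sections \ref{S1} and \ref{S2} define the data and the model. Section \ref{S3} reduces the inverse problem to a linear system. Section \ref{S4} contains the results and Sec.~\ref{S5} the conclusions. Two proofs are given in the appendices.

\section{The reference dynamics}\label{S1}

Consider a connected network with $N\ge3$ sites and a set of links $\mathcal E$. The neighbors of site $a$ form the set $\partial a$, and $\bar\partial a=\{a\}\cup\partial a$. The maximum degree is $\Delta$ and the mean degree is $\bar k=2|\mathcal E|/N$. The network of Ref.~\cite{BR} is the open $L\times L$ square lattice, with $\Delta=4$ and $\bar k=4-4/L$.

A trajectory is a sequence of snapshots $q_a(n)=\ln M_a(n)$ of the local populations, with $n=-1,\dots,T$ and time step $h$. The snapshot $n=-1$ only encodes the initial velocity. Each trajectory has a known target $\boldsymbol\mu$. The displacement, velocity and acceleration are
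\begin{align}
\mathbf x(n)=\mathbf q(n)-\boldsymbol\mu,\qquad
\mathbf v(n)=\frac{\mathbf q(n)-\mathbf q(n-1)}{h},\qquad
\mathbf w(n)=\frac{\mathbf v(n+1)-\mathbf v(n)}{h}.
\end{align}

We observe $R$ trajectories, for instance $R$ working days. The steps $n=0,\dots,T-1$ are divided into windows of $s$ consecutive steps. Within a window, the model parameters are constant and common to all trajectories. Each window therefore provides
\begin{align}
r=Rs
\end{align}
samples of $(\mathbf x,\mathbf v,\mathbf w)$. Reference \cite{BR} has $R=s=1$, and a time-independent model has $s=T$.

\section{The model dynamics}\label{S2}

The Lagrangian of Ref.~\cite{BR} is
\begin{align}
\mathcal L=\frac12\sum_a I_{aa}\dot q_a^2-\frac12\sum_{a,b}(q_a-\mu_a)\Lambda_{ab}(q_b-\mu_b),
\end{align}
with a friction force $-\Gamma\dot{\mathbf q}$. The inertia $I$ is diagonal and positive. The matrices $\Lambda$ and $\Gamma$ are \emph{local}, meaning that row $a$ vanishes outside $\bar\partial a$. Both are symmetric; for $\Gamma$ this says that the friction derives from a Rayleigh function. As in Ref.~\cite{BR}, the variables $q_a$ are unconstrained, densities are obtained by normalizing $e^{q_a}$, and time is discretized by the Euler--Cromer method:
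\begin{align}\label{EC}
I\mathbf w(n)+\Gamma\mathbf v(n)+\Lambda\mathbf x(n)=0 .
\end{align}
A \emph{model} is a triple $(I,\Gamma,\Lambda)$ for each window. We allow the inertia to change between windows, and comment below on the case where it does not. The algorithm of Ref.~\cite{BR} drops the symmetry and fits $I^{-1}\Gamma$ and $I^{-1}\Lambda$ as arbitrary local matrices. We call these \emph{directed} couplings.

A model is \emph{passive} if $\Gamma$ and $\Lambda$ are positive definite. Two sites $a\ne b$ are \emph{coupled} if $(\Gamma_{ab},\Lambda_{ab})\neq(0,0)$. A model is \emph{nondegenerate} if, in every window, the coupled pairs connect all sites and $\det(I-h\Gamma)\ne0$. The second condition makes the step $(\mathbf x,\mathbf v)(n)\mapsto(\mathbf x,\mathbf v)(n+1)$ invertible, since its determinant is $\det(1-hI^{-1}\Gamma)$. Throughout, ``almost every'' refers to Lebesgue measure. Almost every model is nondegenerate.

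\section{The inverse problem}\label{S3}

The error function $E$ of Ref.~\cite{BR} is the squared distance between the observed trajectory and the model trajectory with the same initial state. It vanishes exactly when the observations satisfy Eq.~(\ref{EC}). Fix a window, and collect the $r$ samples at site $a$ in vectors $x_a,v_a,w_a\in\mathbb R^r$. Then $E=0$ becomes
\begin{align}\label{lin}
I_{aa}w_a+\sum_{b\in\bar\partial a}(\Gamma_{ab}v_b+\Lambda_{ab}x_b)=0,\qquad a=1,\dots,N,
\end{align}
which is linear in the parameters. This gives the following algorithm for each window:
\begin{itemize}
\item form the vectors $x_a,v_a,w_a$;
\item set $I_{oo}=1$ at one site $o$, or insert the inertia if it is known;
\item minimize the sum of squares of the left sides of Eq.~(\ref{lin}) over the remaining independent entries of $I,\Gamma,\Lambda$.
\end{itemize}
This is a linear least-squares problem, with no learning rate and no spurious minima. The question is whether its solution is unique.

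A common factor in $(I,\Gamma,\Lambda)$ does not change the dynamics. We say that the data \emph{identify} a model if every model that reproduces them agrees with it up to such a factor in each window. When the inertia is known, the factor is one.

Let $(I,\Gamma,\Lambda)$ generate the data, and let $(I',\Gamma',\Lambda')$ be another solution of Eq.~(\ref{lin}). Define
\begin{align}
\theta_a=I'_{aa}/I_{aa},\qquad A_{ab}=\Lambda'_{ab}-\theta_a\Lambda_{ab},\qquad B_{ab}=\Gamma'_{ab}-\theta_a\Gamma_{ab}.
\end{align}
Subtracting a multiple of the true triple, we can assume $\theta_o=0$. Elimination of $w_a$, together with the symmetry of $\Gamma'$ and $\Lambda'$, gives a homogeneous system for $\theta$ and the local matrices $A,B$:
\begin{subequations}\label{diff}
\begin{align}
&\sum_{b\in\bar\partial a}(A_{ab}x_b+B_{ab}v_b)=0,\qquad \theta_o=0,\label{diffa}\\
&A_{ab}-A_{ba}=(\theta_b-\theta_a)\Lambda_{ab},\qquad B_{ab}-B_{ba}=(\theta_b-\theta_a)\Gamma_{ab}.\label{diffb}
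\end{align}
\end{subequations}
For known inertia we put $\theta=0$, so that $A$ and $B$ are symmetric.

If this system has only the zero solution, the model is identified and the algorithm returns it. Otherwise a small multiple of a nonzero solution can be added to the model without changing the trajectories. This preserves positive inertia, passivity, and any strict bounds on the entries.

\section{Results}\label{S4}

\subsection{A single trajectory}\label{S41}

We begin with the setting $R=s=1$ of Ref.~\cite{BR}. In our notation, the ratio of inertia to dissipation studied there is
\begin{align}
Q_a=\frac{\sum_n|I_{aa}w_a(n)|}{\sum_n|(\Gamma(n)\mathbf v(n))_a|}.
\end{align}
Call a trajectory \emph{typical} if no $w_a$ vanishes at all times and if, for each $0\le n<T$, the vectors $\mathbf x(n)$ and $\mathbf v(n)$ have no zero entries and are linearly independent even after any one site is deleted. Almost every trajectory is typical.

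\begin{theorem}\label{T1}
Fix a typical trajectory and any positive inertia.

(a) A passive model with $E=0$ exists and can be computed in $O(T(N+|\mathcal E|))$ arithmetic operations.

(b) Among such models, $Q_a$ takes every positive value at any chosen site $a$. All the $Q_a$ can also be made arbitrarily small together.

(c) If $\Lambda$ is allowed to be indefinite, as in Ref.~\cite{BR}, all $N$ ratios can be given arbitrary positive values together.
\end{theorem}

\emph{Proof.} Let $\mathbf y$ have no zero entries and let $\mathbf f\cdot\mathbf y>0$. We first construct a local positive definite matrix $H$ with $H\mathbf y=\mathbf f$, by the penalty argument familiar from Finsler's lemma. Put $Y=\mathrm{diag}(\mathbf y)$, $u_a=y_af_a$ and $\sigma=\sum_au_a>0$. With $\mathsf L$ the graph Laplacian, define
\begin{align}\label{H}
H=Y^{-1}[\mathrm{diag}(\mathbf u)+\kappa\mathsf L]Y^{-1}.
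\end{align}
This matrix is symmetric and local, and $H\mathbf y=\mathbf f$ because $\mathsf L\mathbf 1=0$.

Write any vector as $\alpha\mathbf 1+\boldsymbol\xi$ with $\sum_a\xi_a=0$. The Cauchy--Schwarz inequality along a path gives
$\|\boldsymbol\xi\|_2^2\le N(\max_a\xi_a-\min_a\xi_a)^2\le N^2\boldsymbol\xi^{T}\mathsf L\boldsymbol\xi$.
For $\kappa>0$, the quadratic form of the bracket in Eq.~(\ref{H}) is therefore at least
\begin{align}
\sigma\Big(\alpha+\frac{\mathbf u\cdot\boldsymbol\xi}{\sigma}\Big)^2+\Big(\frac{\kappa}{N^2}-\|\mathbf u\|_\infty-\frac{\|\mathbf u\|_2^2}{\sigma}\Big)\|\boldsymbol\xi\|_2^2 .
\end{align}
Thus $H$ is positive definite when $\kappa>N^2(\|\mathbf u\|_\infty+\|\mathbf u\|_2^2/\sigma)$.

At each step choose $\mathbf g$ with $\mathbf g\cdot\mathbf v=1$ and $(-I\mathbf w-\mathbf g)\cdot\mathbf x=1$. Equation (\ref{H}) supplies positive definite matrices with $\Gamma\mathbf v=\mathbf g$ and $\Lambda\mathbf x=-I\mathbf w-\mathbf g$. This proves (a).

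The two conditions on $\mathbf g$ remain solvable when $g_a$ is prescribed, and $g_a=|I_{aa}w_a|/Q$ gives $Q_a=Q$. To make all ratios small, add to $\mathbf g$ a large multiple of a vector $\mathbf g^0$ with no zero entries, $\mathbf g^0\cdot\mathbf v>0$ and $\mathbf g^0\cdot\mathbf x<0$. This proves (b).

For (c), take diagonal matrices with constant $\Gamma_{aa}>0$ and $\Lambda_{aa}=-(I_{aa}w_a+\Gamma_{aa}v_a)/x_a$. Then $Q_a$ is a positive constant divided by $\Gamma_{aa}$. $\square$

An accurate fit to one trajectory is thus no evidence for a quadratic Lagrangian. Our exact fits need not respect the bounds and smoothing imposed in Ref.~\cite{BR}, and the theorem does not say that the ratios reported there are wrong. It says that they depend on the rule used to select a fit, and do not follow from the trajectory and the equations of motion alone.

\subsection{The minimal number of samples}\label{S42}

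Our main result gives the number of samples that removes this ambiguity.

\begin{theorem}\label{T2}
Let $r=Rs$ be the number of samples in each window.

(a) If $r\ge\Delta+3$, almost every model is identified for almost all initial conditions.

(b) If the inertia is known, the same holds for $r\ge\Delta+2$.

For $s=1$, statements (a) and (b) hold for every nondegenerate model.

(c) No model is identified by any data if $r<\bar k+3-1/N$. For known inertia, the same is true if $r<\bar k+2$.
\end{theorem}

The numbers in (a) and (b) are therefore optimal whenever $\bar k>\Delta-1+1/N$. This includes all regular networks and all open square lattices with $L\ge5$. Table \ref{tab} compares them with directed couplings, for which a site of degree $\Delta$ has $2\Delta+2$ unknowns and only $r$ equations.

\begin{table}[h]
\caption{Minimal number of samples per window.}\label{tab}
\begin{ruledtabular}
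\begin{tabular}{lcc}
Model class & Regular network & Square lattice, $L\ge5$\\
\hline
Directed couplings & $2\Delta+2$ & $10$\\
Lagrangian, unknown inertia & $\Delta+3$ & $7$\\
Lagrangian, known inertia & $\Delta+2$ & $6$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof uses data in which each site moves in two exponential modes. For a rate $t<0$, let
\begin{align}
p(t)=\frac1{1-ht},\qquad c(t)=\big(1,p(t),\dots,p(t)^{r-1}\big).
\end{align}
Any $r$ or fewer vectors $c(t)$ with distinct rates are linearly independent, by the Vandermonde determinant. \emph{Test data} are data of the form
\begin{align}\label{test}
x_b=c(\lambda_b)+\beta_bc(\nu_b),\qquad v_b=\lambda_bc(\lambda_b)+\beta_b\nu_bc(\nu_b),
\end{align}
with negative rates $\lambda_b\ne\nu_b$ and real amplitudes $\beta_b$. The following lemma is proved in Appendix \ref{app-A}.

\begin{lemma}\label{L1}
Suppose that system (\ref{diff}) has only the zero solution for some test data and some link couplings $\Gamma_{ab},\Lambda_{ab}$, $a\ne b$. Then it has only the zero solution in every window, for almost every model and almost all initial conditions. For $s=1$, the conclusion holds for any fixed nondegenerate model whose link couplings admit such test data in each window. The same statements apply to the system with $\theta=0$, and to any selection of its unknowns and equations.
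\end{lemma}

\emph{Proof of Theorem \ref{T2}.} Inserting Eq.~(\ref{test}) in Eq.~(\ref{diffa}) gives
\begin{align}\label{modes}
\sum_{b\in\bar\partial a}\big[(A_{ab}+\lambda_bB_{ab})\,c(\lambda_b)+\beta_b(A_{ab}+\nu_bB_{ab})\,c(\nu_b)\big]=0 .
\end{align}

We start with (b). Take distinct rates $\lambda_b$, one further rate $\nu_b=\nu$ common to all sites, and $\beta_b=1$. Equation (\ref{modes}) contains at most $\Delta+2$ distinct vectors, so all their coefficients vanish. In particular,
\begin{align}\label{one}
A_{ab}=-\lambda_bB_{ab},\qquad b\in\bar\partial a .
\end{align}
On a link, Eq.~(\ref{one}) holds at both ends. Since $A$ and $B$ are symmetric, $(\lambda_a-\lambda_b)B_{ab}=0$, and all off-diagonal entries vanish. The coefficient of $c(\nu)$ is then $(\nu-\lambda_a)B_{aa}$, so $A=B=0$. Lemma \ref{L1} proves (b).

For (a), fix any link couplings for which the coupled pairs connect all sites. Let $d(a)$ be the distance from $o$ to $a$ along coupled pairs. Choose distinct rates $\lambda_a$ such that $\Lambda_{ab}+\lambda_a\Gamma_{ab}\ne0$ whenever $a$ and $b$ are coupled; this excludes finitely many values. Let $\nu_b$ take one of two further values, according to the parity of $d(b)$.

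Equation (\ref{modes}) now contains at most $\Delta+3$ distinct vectors. We obtain Eq.~(\ref{one}) again. With $z_b=\beta_b(\nu_b-\lambda_b)$, the two remaining coefficients give
\begin{align}\label{two}
\sum_{b\in\bar\partial a:\ d(b)\ \mathrm{even}}z_bB_{ab}=0,\qquad
\sum_{b\in\bar\partial a:\ d(b)\ \mathrm{odd}}z_bB_{ab}=0 .
\end{align}
On a link, Eqs.~(\ref{diffb}) and (\ref{one}) imply
\begin{align}
(\theta_b-\theta_a)\Lambda_{ab}=-\lambda_bB_{ab}+\lambda_a\big[B_{ab}-(\theta_b-\theta_a)\Gamma_{ab}\big],
\end{align}
and hence
\begin{align}\label{K}
B_{ab}=K_{ab}(\theta_b-\theta_a),\qquad K_{ab}=\frac{\Lambda_{ab}+\lambda_a\Gamma_{ab}}{\lambda_a-\lambda_b}.
\end{align}
The coefficient $K_{ab}$ is nonzero exactly for coupled pairs.

Number the sites in order of nondecreasing $d$, and choose the amplitudes so that $z_b=\eta^{b}$ with $\eta>0$. For $a\ne o$, let $\pi(a)$ be the lowest-numbered site coupled to $a$. Then $d(\pi(a))=d(a)-1$. Take the equation in (\ref{two}) whose parity is opposite to that of $d(a)$, so that it does not contain $B_{aa}$. Insert Eq.~(\ref{K}) and divide by $\eta^{\pi(a)}K_{a\pi(a)}$. The result is
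\begin{align}
\theta_{\pi(a)}-\theta_a+\sum_b O(\eta)\,(\theta_b-\theta_a)=0,\qquad a\neq o.
\end{align}
Together with $\theta_o=0$, these are $N$ linear equations for $\theta$. At $\eta=0$ they are triangular with nonzero diagonal, so for small $\eta>0$ they force $\theta=0$.

Equations (\ref{K}) and (\ref{one}) now remove all off-diagonal entries. The other equation in (\ref{two}) becomes $z_aB_{aa}=0$, and hence $A=B=0$. Lemma \ref{L1} proves (a).

Finally, Eq.~(\ref{lin}) has $Nr$ equations and $3N+2|\mathcal E|=N(\bar k+3)$ unknowns. Its solution space has dimension greater than one if $r<\bar k+3-1/N$. For known inertia there are $N(\bar k+2)$ unknowns, and the solution is not unique if $r<\bar k+2$. This proves (c). $\square$

On the square lattice, seven generic days governed by the same parameters determine a nondegenerate model with arbitrary time dependence. The Japanese data of Ref.~\cite{BR} contain $75$ days. A single generic day is enough if the parameters are constant over windows of seven steps. In particular, nine snapshots determine a generic time-independent model, whatever the size of the lattice.

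For known inertia on the open lattice, the value six can also be reached by substitution from a corner, in the manner of Ref.~\cite{PT}. That method passes errors from site to site, and on the periodic lattice it needs ten samples.

Suppose now that the unknown inertia is required to be the same in all windows. Statements (a) and (b) remain true, because Lemma \ref{L1} is proved for any fixed inertia. There are $N+N(\bar k+2)T/s$ unknowns and $NrT/s$ equations, so $\Delta+3$ is still optimal on regular networks. On the open lattice with $L\ge5$, five samples never suffice, and six fail when $T/s<(L^2-1)/(4L)$. We do not decide whether six can suffice for longer records.

\subsection{Heterogeneous networks}\label{S43}

The maximum degree is a poor guide for networks with hubs. Let $\rho$ be the largest ratio of links to sites in a subnetwork. Let $\delta\le2\rho$ be the degeneracy, that is, the largest minimum degree of a subnetwork. Let $\tau$ be the smallest possible maximum degree of a spanning tree. Below, ``sufficient'' has the sense of Theorem \ref{T2}(a), and ``necessary'' refers to the identification of any model by any data.

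\begin{theorem}\label{T3}
(a) For known inertia, $r\ge2+2\rho$ is necessary and
\begin{align}
r\ge2+\min\{\Delta,\,2\delta,\,\lfloor3\rho\rfloor\}
\end{align}
is sufficient. The coefficient $3$ cannot be replaced by a number below $5/2$.

(b) For unknown inertia, $r\ge\max\{2+2\rho,\,\tau-2\}$ is necessary and $r\ge2+2\delta+\tau$ is sufficient.
\end{theorem}

The proof is in Appendix \ref{app-B}. The bounds in (a) differ by a factor of at most $3/2$, whereas the substitution bound $2+2\delta$ can be almost twice the threshold. The bounds in (b) differ by a factor of at most $3$, since $2+2\delta+\tau\le2(2+2\rho)+(\tau-2)$.

Inertia can thus be much harder to infer than the couplings. On a star, four samples determine $\Gamma$ and $\Lambda$ when the inertia is known, but at least $N-3$ are needed when it is not.

\subsection{Measurement errors and dynamical susceptibilities}\label{S44}

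A system with as many equations as unknowns can be badly conditioned. We show that this need not happen at the threshold $r=\Delta+2$, taking $s=1$ and known inertia. Write Eq.~(\ref{lin}) as $\Phi\omega=F$, with $\omega=(\Gamma,\Lambda)$ and $F_a=-I_{aa}w_a$. The norm $\|\cdot\|$ is the largest absolute entry, or the corresponding operator norm.

Consider the pattern of data
\begin{align}\label{pattern}
x_b=e_b,\qquad v_b=\lambda_be_b+e_0 .
\end{align}
Here $\lambda_a\ne\lambda_b$ on links, and for each $a$ the vectors $e_0$ and $e_b$, $b\in\bar\partial a$, are independent in $\mathbb R^r$. Denote the corresponding map $\Phi$ by $\Phi_0$. Expand $F_a=f_{a0}e_0+\sum_bf_{ab}e_b$, completing the basis and discarding the extra coefficients if necessary. For the pattern, $f_{ab}=\Lambda_{ab}+\lambda_b\Gamma_{ab}$ and $f_{a0}=\sum_b\Gamma_{ab}$. A left inverse $\Psi$ of $\Phi_0$ is therefore given by
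\begin{align}
\Gamma_{ab}&=\frac{f_{ab}-f_{ba}}{\lambda_b-\lambda_a},&
\Lambda_{ab}&=\frac{\lambda_bf_{ba}-\lambda_af_{ab}}{\lambda_b-\lambda_a},\qquad b\in\partial a,\\
\Gamma_{aa}&=f_{a0}-\sum_{b\in\partial a}\Gamma_{ab},&
\Lambda_{aa}&=f_{aa}-\lambda_a\Gamma_{aa}.
\end{align}

We construct patterns by coloring, as in Ref.~\cite{CPR}. A greedy choice gives $\lambda_b\in\{1,\dots,\Delta^2+1\}$ with different values at sites within distance two. Take $e_b=(1,\lambda_b,\dots,\lambda_b^{r-1})$ and $e_0=(1,0,\dots,0)$. Only finitely many local configurations occur, so $\|\Psi\|\le C$ with $C$ depending only on $\Delta$.

On the open square lattice there is a better choice. For $b=(i,j)$, put $\lambda_b=(-1)^{i+j}$ and let $e_b$ be one of five unit vectors, selected by $i+2j \bmod 5$. Let $e_0$ be the sixth unit vector. The four formulas above then have norms at most $1,1,5,6$, so $C=6$.

\begin{theorem}\label{T4}
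Let $\hat\Phi$ and $\hat F$ be built from measured data, with errors at most $\epsilon$ in $x,v$ and at most $\epsilon_F$ in $F$. Suppose that the measured $x,v$ are within $1/[4C(\Delta+1)]$ of the pattern. Then the iteration
\begin{align}
\hat\omega\leftarrow\hat\omega+\Psi(\hat F-\hat\Phi\hat\omega)
\end{align}
contracts by a factor $1/2$ and costs $O(N)$ operations per step for fixed $\Delta$. Its limit satisfies
\begin{align}
\|\hat\omega-\omega\|\le2C\big[\epsilon_F+2(\Delta+1)\epsilon\|\omega\|\big].
\end{align}
On the square lattice, with six samples, the bound is $12\epsilon_F+120\epsilon\|\omega\|$ for every $L$.
\end{theorem}

\emph{Proof.} Each component of $\Phi\omega$ has at most $2(\Delta+1)$ terms, so $\|\hat\Phi-\Phi_0\|\le1/(2C)$. Hence $1-\Psi\hat\Phi=\Psi(\Phi_0-\hat\Phi)$ has norm at most $1/2$, and the iteration converges. Its limit obeys $\hat\omega-\omega=(\Psi\hat\Phi)^{-1}\Psi(\hat F-\hat\Phi\omega)$. Now use $\|(\Psi\hat\Phi)^{-1}\|\le2$ and $\|\hat F-\hat\Phi\omega\|\le\epsilon_F+2(\Delta+1)\epsilon\|\omega\|$. $\square$

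No size-independent bound of this kind holds for the inertia profile, however many samples are taken. Let $o$ be one end of a diameter of length $D$, and put $\theta_a=\mathrm{dist}(o,a)/D$. Multiply $I_{aa}$ by $1+\theta_a$, and multiply $\Gamma_{ab},\Lambda_{ab}$ by $1+(\theta_a+\theta_b)/2$. The inertia at the far end doubles. Yet the left side of Eq.~(\ref{lin}) becomes only
$\frac12\sum_b(\theta_b-\theta_a)(\Gamma_{ab}v_b+\Lambda_{ab}x_b)$,
which is $O(1/D)$ for bounded degrees, couplings and data.

The susceptibilities of Ref.~\cite{BR} are the derivatives of the trajectory with respect to its initial state. Like the ratios $Q_a$, they depend on the parameters only through $I^{-1}\Gamma$ and $I^{-1}\Lambda$. They are therefore determined exactly under the conditions of Theorem \ref{T2}(a) or (b). A single trajectory with $s=1$ does not even bound them. The first response is $\partial\mathbf v(1)/\partial\mathbf v(0)=1-hI^{-1}\Gamma(0)$, and its link entries diverge with $\kappa$ among the exact passive fits of Eq.~(\ref{H}).

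\section{Conclusion}\label{S5}

We have determined when the Lagrangian model of Ref.~\cite{BR} can be inferred from observations. With one trajectory and freely varying parameters, an exact passive fit almost always exists, and its physical indicators are not fixed by the data. With $\Delta+3$ generic samples per window, linear least squares recovers the inertia, dissipation and interactions up to a common factor. This number cannot be lowered on regular networks or on the square lattice.

The recovery results assume that all sites are observed and that the data come from a model with symmetric local couplings. Whether a real city satisfies this assumption is an empirical question, and we have not tested it. Above the threshold the equations are overdetermined, so their residual provides such a test. The uniform error bound covers only known inertia and data near a prescribed pattern.

It would be useful to know the conditioning for typical mobility data, and the threshold for an inertia matrix that couples neighboring velocities. The best coefficient in Theorem \ref{T3}(a), between $5/2$ and $3$, also remains open. The proofs apply equally to other reciprocal networks of masses, dampers and springs discretized as in Eq.~(\ref{EC}).

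\appendix

\section{From test data to almost all data}\label{app-A}

We prove Lemma \ref{L1}. The passage from one example to almost all inputs is standard \cite{Boulle}. The idea of perturbing an uncoupled system is also used in inverse spectral problems \cite{ML}.

Let $P$ be the sum of squares of the minors of the coefficient matrix of system (\ref{diff}) that use all its columns. It is a polynomial in the data and the link couplings, and $P\ne0$ exactly when the system has only the zero solution. Fix any positive inertia. Within a window, the data are polynomials in $\Gamma$, $\Lambda$ and the states at the start of the window. Hence $P$ is a polynomial in these variables as well. We show that it is not identically zero.

The scalar sequence $x(n)=p(t)^n$ has $v(n)=t\,p(t)^n$ and $w(n)=t^2p(t)^{n+1}$. It solves the equation of an uncoupled site $a$ if
\begin{align}
\Lambda_{aa}+t\,\Gamma_{aa}=-I_{aa}t^2p(t).
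\end{align}
Imposing this for $t=\lambda_a$ and $t=\nu_a$ fixes $\Gamma_{aa}$ and $\Lambda_{aa}$. The test data are thus $r$ consecutive samples of one trajectory of an uncoupled model. Cutting it into $R$ pieces of $s$ steps realizes them as the data of a window.

Keep these diagonal entries and starting states, and add the link couplings of the lemma, multiplied by $\varepsilon\ne0$. In terms of the unknown $\varepsilon\theta$, system (\ref{diff}) has the original link couplings. Its data tend to the test data as $\varepsilon\to0$. Full column rank is an open condition, so it holds for small $\varepsilon\neq0$. Thus $P$ is a nonzero polynomial, and its zero set has measure zero.

The starting states of a later window are linear images of the initial states. The map depends only on earlier windows and is invertible for nondegenerate models. Fubini's theorem and a finite union over windows give the first statement.

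For $s=1$, the starting states are the data themselves. For fixed link couplings that admit test data, $P$ is already a nonzero polynomial in these states, and invertibility gives the second statement. The same argument applies with $\theta=0$ and to subsystems. $\square$

Empirical snapshots have a fixed total population $M$, so they lie on the surface $\sum_ae^{q_a}=M$. This restriction does not spoil the uniqueness of the least-squares solution in Theorem \ref{T2}(b). There $P$ is a nonzero polynomial in the snapshots alone. It remains nonzero if the target is the last snapshot, as in Ref.~\cite{BR}, because the displacements at earlier times are still free variables.

It is enough to show that no nonzero polynomial $P_0(\mathbf q)$ vanishes on the surface. Suppose that one does. Fix $q_3,\dots,q_N$ such that $M'=M-\sum_{a\ge3}e^{q_a}>0$ and $P_0$ is a nonzero polynomial in $q_1,q_2$. Divide it by the highest possible power of $q_1-\ln M'$. The quotient $P_1$ vanishes on the curve $q_1=\ln(M'-e^{q_2})$, while $P_1(\ln M',q_2)$ is a nonzero polynomial in $q_2$. As $q_2\to-\infty$ along the curve, $q_1-\ln M'=O(e^{q_2})$. Hence $P_1(\ln M',q_2)\to0$, which is impossible.

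Applying this to each snapshot in turn shows that $P$ does not vanish identically on normalized records. These records form a connected analytic manifold, so $P\ne0$ for almost all of them.

\section{Bounds for heterogeneous networks}\label{app-B}

We prove Theorem \ref{T3}. For a set of sites $U$, let $\mathcal E(U)$ be the set of links inside $U$.

\emph{The density bound.} Take $\theta=0$ and symmetric $A,B$ supported on $U\times U$. They have $2|U|+2|\mathcal E(U)|$ free entries and obey $r|U|$ equations. Identification therefore requires $r\ge2+2\rho$, whether or not the inertia is known.

\emph{Sufficiency in (a).} For $S\subseteq U$ and $a\in S$, define
\begin{align}
\ell(a)=|\partial a\cap S|+2\,|\partial a\cap(U\setminus S)|.
\end{align}
Call a nonempty set $S$ removable from $U$ if $\ell(a)\le r-2$ for all $a\in S$. Suppose that $S$ is removable and that $A,B$ are supported on $U\times U$. We claim that, almost surely, the equations at the sites of $S$ force all entries with an index in $S$ to vanish.

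Use test data with $\beta_b=1$, a common rate $\nu_b=\nu$ for $b\in S$, and all other rates distinct. At $a\in S$, Eq.~(\ref{modes}) contains at most $2+\ell(a)\le r$ distinct vectors. For a neighbor $b\in U\setminus S$ it gives
$A_{ab}+\lambda_bB_{ab}=A_{ab}+\nu_bB_{ab}=0$,
so both entries vanish. The entries inside $S$ then vanish as in the proof of Theorem \ref{T2}(b). Lemma \ref{L1} proves the claim, simultaneously for the finitely many pairs $(U,S)$.

If every nonempty $U$ contains a removable set, repeated removal gives $A=B=0$. For $r-2\ge\Delta$, take $S=U$. For $r-2\ge2\delta$, take one site of minimum degree in $U$.

For $r-2\ge\lfloor3\rho\rfloor$, suppose that $U$ has no removable set. Start from $S=U$, and repeatedly delete from $S$ a site with $\ell(a)\ge r-1$, until $S$ is empty. At its deletion, $\ell(a)$ equals the degree of $a$ in $U$ plus the number of its neighbors deleted earlier. These values sum to $3|\mathcal E(U)|$. Hence $3\rho\ge r-1\ge\lfloor3\rho\rfloor+1$, a contradiction.

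\emph{The coefficient $5/2$.} Take the complete bipartite network with sides of sizes $m$ and $4m-1$, and let $r=2m-1$. Label the small side by $a$ and the large side by $b$. Since $2m>r$ and $4m-1>2r$, any data admit nonzero vectors $(\alpha,\gamma)$ and $\zeta$ with
\begin{align}
\sum_a(\alpha_ax_a+\gamma_av_a)=0,\qquad\sum_b\zeta_bx_b=\sum_b\zeta_bv_b=0 .
\end{align}
The entries $A_{ab}=A_{ba}=\alpha_a\zeta_b$ and $B_{ab}=B_{ba}=\gamma_a\zeta_b$, with zero diagonals, solve Eq.~(\ref{diffa}). At least $2m$ samples are therefore needed, whereas $\rho=m(4m-1)/(5m-1)<4m/5$. Letting $m$ grow proves the assertion.

\emph{Necessity in (b).} Let the deletion of a nonempty set of sites $W$ leave $m$ components. Form a new triple as follows. Multiply the inertias in component $i$, and all couplings with an index in that component, by a number $t_i$. Set all other entries to zero. This triple is symmetric and satisfies Eq.~(\ref{lin}) outside $W$.

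The equations in $W$ impose $r|W|$ linear conditions on $t_1,\dots,t_m$. If $m>r|W|$, they have a nonzero solution. The resulting triple is not proportional to the true one, since its inertia vanishes on $W$ but not everywhere. Identification therefore requires $m\le r|W|$ for all nonempty $W$.

Win's theorem \cite{Win} states that, for $k\ge3$, a connected graph has a spanning tree of maximum degree at most $k$ if the deletion of any set $W$ leaves at most $(k-2)|W|+2$ components. With $k=r+2$ it gives $\tau\le r+2$.

\emph{Sufficiency in (b).} Choose a spanning tree of maximum degree $\tau$. Put $\Lambda_{ab}=1$ on its links and set all other link couplings to zero. By Eq.~(\ref{diffb}), $B$ is symmetric and $A$ is symmetric off the tree. Order the sites so that each has at most $\delta$ later neighbors.

Suppose that the rows of $A$ and $B$ vanish at all sites earlier than $a$. The equation at $a$ then involves only $x_a,v_a$, the vectors $x_b,v_b$ of later neighbors, and the vectors $x_b$ of earlier tree neighbors. These are at most $2+2\delta+\tau\le r$ vectors.

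Take test data with $2N$ distinct rates and $\beta_b=\beta\ne0$. Each pair $x_b,v_b$ spans the same plane as $c(\lambda_b),c(\nu_b)$, and each unpaired $x_b$ tends to $c(\lambda_b)$ as $\beta\to0$. For small $\beta$ the vectors are therefore independent, for every $a$, and row $a$ vanishes. By induction $A=B=0$. Equation (\ref{diffb}) makes $\theta$ constant along the tree, so $\theta=0$. Lemma \ref{L1} completes the proof. $\square$

\begin{thebibliography}{99}
\bibitem{Barbosa} H. Barbosa \emph{et al.}, Human mobility: Models and applications, Phys. Rep. \textbf{734}, 1 (2018).
\bibitem{Simini} F. Simini, M. C. Gonz\'alez, A. Maritan, and A.-L. Barab\'asi, A universal model for mobility and migration patterns, Nature \textbf{484}, 96 (2012).
\bibitem{Mazzoli} M. Mazzoli \emph{et al.}, Field theory for recurrent mobility, Nat. Commun. \textbf{10}, 3895 (2019).
\bibitem{Cranmer} M. Cranmer \emph{et al.}, Lagrangian neural networks, arXiv:2003.04630.
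\bibitem{Guan} V. Guan, L. Atanackovic, and K. Neklyudov, A call to Lagrangian action: Learning population mechanics from temporal snapshots, arXiv:2605.08550.
\bibitem{Sergeev} F. Sergeev \emph{et al.}, Simulation-free learning of population dynamics with Wasserstein Lagrangian residuals, arXiv:2610.03679.
\bibitem{BR} B. Benam and A. Ramezanpour, Optimal transport by a Lagrangian dynamics of population distribution, arXiv:2510.17193.
\bibitem{CPR} A. R. Curtis, M. J. D. Powell, and J. K. Reid, On the estimation of sparse Jacobian matrices, J. Inst. Math. Appl. \textbf{13}, 117 (1974).
\bibitem{Amsel} N. Amsel \emph{et al.}, Fixed-sparsity matrix approximation from matrix-vector products, arXiv:2402.09379.
\bibitem{PT} M. J. D. Powell and Ph. L. Toint, On the estimation of sparse Hessian matrices, SIAM J. Numer. Anal. \textbf{16}, 1060 (1979).
\bibitem{CM} T. F. Coleman and J. J. Mor\'e, Estimation of sparse Hessian matrices and graph coloring problems, Math. Program. \textbf{28}, 243 (1984).
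\bibitem{MR} C. Musco and I. Ramesh, Nearly instance optimal sparse matrix approximation from matrix-vector products, arXiv:2606.12179.
\bibitem{GS} E. Gross and S. Sullivant, The maximum likelihood threshold of a graph, arXiv:1404.6989.
\bibitem{BS} G. Blekherman and R. Sinn, Maximum likelihood threshold and generic completion rank of graphs, arXiv:1703.07849.
\bibitem{Rin} N. Rin, I. Shames, I. R. Petersen, and E. L. Ratnam, Data requirements for electric grid topology and admittance estimation, arXiv:2605.00404.
\bibitem{Boulle} N. Boull\'e, D. Halikias, S. E. Otto, and A. Townsend, A zero-one law for one-shot system identification, arXiv:2607.15832; One-shot identification of analytic systems, arXiv:2611.30470.
\bibitem{ML} K. Hassani Monfared and P. Lancaster, Inverse spectral problems for linked vibrating systems and structured matrix polynomials, arXiv:1710.11203.
\bibitem{Win} S. Win, On a connection between the existence of $k$-trees and the toughness of a graph, Graphs Combin. \textbf{5}, 201 (1989).
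\end{thebibliography}

\end{document}
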